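\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{A Benedetto--Fickus theorem for random quantum circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Variational quantum algorithms tune the angles of a circuit by local optimization.
Since 2020, numerical experiments and random field models have suggested that spurious local minimizers disappear once the number of angles passes the dimension $D$ of the manifold of states or gates being searched.
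We prove this for Pauli rotations separated by Haar random gates.
With $(1+o(1))D$ angles, such a circuit is with high probability an open map onto the manifold, and so no energy and no infidelity has a spurious local minimizer.
The leading constant is optimal.
We also show that gradient flow finds a global minimizer from almost every initialization, and that circuits which alternate between two generic Hamiltonians have spurious local minimizers at every depth.
\end{abstract}

\section{Introduction}
\label{sec.intro}

A variational quantum algorithm looks for a state or a gate by adjusting the angles in a circuit.
Fix an even dimension $d$ (for qubits, a power of $2$) and traceless Hermitian matrices $H_1,\ldots,H_L\in\mathbb{C}^{d\times d}$ with $H_j^2=I$, such as nontrivial Pauli strings.
Given $V_0,\ldots,V_L\in\operatorname{U}(d)$, the corresponding \textbf{circuit} is
\[
U(\theta):=V_Le^{-\ii\theta_LH_L}V_{L-1}\cdots V_1e^{-\ii\theta_1H_1}V_0,
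\qquad
\theta\in\TT^L:=(\RR/2\pi\mathbb{Z})^L.
\]
It is a \textbf{random circuit} if $V_0,\ldots,V_L$ are independent and Haar distributed.
We use the circuit to search a manifold $M$ of dimension $D$, starting from a base point $o\in M$.
There are two cases:
\begin{itemize}
\item
For \textbf{states}, $M=\mathbb{CP}^{d-1}$, $o=[\psi_0]$ is arbitrary, and $D=2d-2$.
The objective is the \textbf{energy} $f([\psi]):=\psi^*O\psi/\|\psi\|^2$ of a Hermitian matrix $O$.
\item
For \textbf{gates}, $M=\operatorname{PU}(d)$, $o=[I]$, and $D=d^2-1$.
The objective is the \textbf{infidelity} $f([U]):=1-|\tr(W^*U)|^2/d^2$ with a target $W\in\operatorname{U}(d)$.
\end{itemize}
In both cases, the \textbf{output map} $E\colon\TT^L\to M$ is defined by $E(\theta):=U(\theta)\cdot o$, and the task is to minimize $f\circ E$.
We call a local minimizer of $f\circ E$ \textbf{spurious} if its value exceeds $\min_Mf$.
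A \textbf{second-order critical point} of a function is a point with zero gradient and positive semidefinite Hessian.
It is well known that the objectives themselves cause no trouble:

\begin{proposition}
\label{prop.kinematic}
Every second-order critical point of an energy or an infidelity $f\colon M\to\RR$ is a global minimizer.
\end{proposition}

\begin{proof}
The critical points of an energy are the eigenvectors of $O$, and rotating an excited state toward a ground state gives a negative second derivative.
For an infidelity, we may take $W=I$.
If $\tr U=0$, select a skew-Hermitian $Y$ with $\tr(UY)\neq0$; then $f([Ue^{tY}])$ has a negative second derivative at $t=0$.
Otherwise, choose the phase so that $\tr U>0$.
Since $|\tr|-\operatorname{Re}\tr$ is minimized at $U$, a second-order critical point of $f$ is also one of $-\operatorname{Re}\tr$ on $\operatorname{U}(d)$.
Rotating one eigenvalue at a time then forces $U=I$.
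\end{proof}

Any spurious local minimizer is therefore created by the circuit.
This way of thinking goes back to Rabitz, Hsieh, and Rosenthal~\cite{RabitzHR:04} in quantum control, where points at which the output map fails to be a submersion were later shown to matter~\cite{PechenT:11,deFouquieresS:13}; see~\cite{RussellRW:17,Zhdanov:18} for the ensuing debate.
For circuits with few angles, poor local minimizers are abundant~\cite{YouW:21,AnschuetzK:22}.
In 2020, Kiani, Lloyd, and Maity~\cite{KianiLM:20} observed numerically that gradient descent begins to learn gates reliably once there are about $d^2$ angles.
Larocca et al.~\cite{LaroccaJGCC:23} tied this \textit{overparameterization transition} to the rank of the Jacobian, and Anschuetz~\cite{Anschuetz:22} found a transition in the local minima of a Wishart random field that models the energy of a randomized circuit.
This raises the question of whether spurious local minimizers really vanish at the dimension count.

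Two rigorous results come closest.
You, Chakrabarti, and Wu~\cite{YouCW:22} studied the same kind of random circuit as we do.
They proved that gradient flow from a given initialization converges to the ground state with high probability, provided $L$ exceeds a polynomial in $d$ and in a spectral ratio of $O$.
This concerns one trajectory, and leaves the rest of the landscape open.
Wiedmann et al.~\cite{WiedmannBDSMA:25} proved a global convergence theorem under the hypothesis that the parameterization is a submersion everywhere.
No circuit of the above form satisfies this hypothesis.
(Otherwise $E$ would be a fiber bundle, and the loop space of the universal cover of $M$ would have the homology of a finite-dimensional manifold.)
We answer the question for random circuits:

\begin{theorem}
\label{thm.main}
There is a universal constant $d_0$ such that the following holds for both states and gates.
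Suppose
\begin{equation}
\label{eq.threshold}
d\geq d_0
\qquad\text{and}\qquad
L\geq(1+d^{-1/20})D.
\end{equation}
Then with probability at least $1-e^{-D}$, the random circuit has the property that for every energy (respectively, every infidelity) $f$, the function $f\circ E$ has no spurious local minimizers.
\end{theorem}

The threshold is optimal to leading order.
If $L<D$, then the image of $E$ has measure zero, and since $V_L$ is Haar distributed, it almost surely misses any given point of $M$.
For a given infidelity, or a given energy with a unique ground state, \textit{every} local minimizer is then spurious.
To our knowledge, Theorem~\ref{thm.main} is the first result to exclude all spurious local minimizers of a random circuit with $O(D)$ angles.
As for its scope, the theorem gives no rate of convergence, and it does not cover structured circuits.
For the alternating circuits of~\cite{KianiLM:20}, we will see that the analogous statement is false.

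Our approach comes from the three proofs that Mixon, Needham, Shonkwiler, and Villar~\cite{MixonNSV:21} gave for the theorem of Benedetto and Fickus~\cite{BenedettoF:03} that the frame potential has no spurious local minimizers.
Their second proof, following Nouiehed and Razaviyayn~\cite{NouiehedR:18}, factors the objective through a map that is open despite its singularities.
In Section~\ref{sec.open}, we do the same with the output map, and we certify openness with a second variation.
Section~\ref{sec.flow} obtains the analogues of their other two conclusions, which concern second-order critical points and gradient flow.
Both sections rest on one random matrix estimate, which we prove in Section~\ref{sec.concentration}.
Section~\ref{sec.rigidity} treats alternating circuits.

\section{Second variations and open maps}
\label{sec.open}

The goal of this section is a statement that does not mention the objective at all:

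\begin{theorem}
\label{thm.open}
Assuming~\eqref{eq.threshold}, the output map of the random circuit is open and surjective with probability at least $1-e^{-D}$.
\end{theorem}

In particular, a single random circuit with $(1+o(1))d^2$ angles implements every gate exactly, up to phase.

We begin with coordinates.
Put $\mathfrak{g}:=\mathfrak{su}(d)$ and $N:=d^2-1$, and give $\mathfrak{g}$ the inner product $\langle Y,Z\rangle:=\frac{N}{d}\tr(Y^*Z)$.
Let $\mathfrak{k}\subseteq\mathfrak{g}$ be the Lie algebra of the stabilizer of $o$, let $\mathfrak{m}$ be its orthogonal complement, and let $\Pi$ be the orthogonal projection onto $\mathfrak{m}$.
Then $\dim\mathfrak{m}=D$, and $y\mapsto U(\theta)e^{y}\cdot o$ identifies a neighborhood of $0\in\mathfrak{m}$ with a neighborhood of $E(\theta)$.
We refer to this as the \textbf{chart at $\theta$}.

Put $R_1:=V_0$ and $R_{j+1}:=V_je^{-\ii\theta_jH_j}R_j$, and define the \textbf{moving generators}
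\[
X_j=X_j(\theta):=-\ii R_j^*H_jR_j\in\mathfrak{g}.
\]
We collect them as the columns of a linear map $X\colon\RR^L\to\mathfrak{g}$, and we write $A:=\Pi X$.
Given $\lambda\in\mathfrak{m}$, the map $\Omega:=\ad\lambda$ is skew-symmetric, and hence so is the $L\times L$ matrix $B:=X^\top\Omega X$.
Let $Q=Q_\lambda(\theta)$ denote the \textit{symmetric} matrix with zero diagonal that agrees with $B$ above the diagonal:
\[
Q_{ij}=Q_{ji}=B_{ij}=\langle\lambda,[X_j,X_i]\rangle
\qquad(i<j).
\]

\begin{lemma}
\label{lem.expansion}
Given $\theta\in\TT^L$ and $x\in\RR^L$, let $y(t)\in\mathfrak{m}$ denote the coordinates of $E(\theta+tx)$ in the chart at $\theta$.
Then $y'(0)=Ax$.
If $Ax=0$, then $\langle\lambda,y''(0)\rangle=\frac12x^\top Q_\lambda x$ for every $\lambda\in\mathfrak{m}$.
\end{lemma}

\begin{proof}
Induction on the number of gates and the Baker--Campbell--Hausdorff formula give
\[
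U(\theta)^{-1}U(\theta+tx)
=e^{tx_LX_L}\cdots e^{tx_1X_1}
=\exp\big(tXx+t^2S+O(t^3)\big),
\]
where $S:=\frac12\sum_{i<j}x_ix_j[X_j,X_i]$.
This gives $y'(0)=Ax$.
If $Ax=0$, then $e^{-tXx}$ fixes $o$, and multiplying by it on the right leaves $\exp(t^2S+O(t^3))$.
Thus $y''(0)=2\Pi S$.
\end{proof}

The next result converts information about second derivatives into openness.
The \textbf{corank} of a linear map is the codimension of its image.

\begin{proposition}[Theorem~20.3 in~\cite{AgrachevS:04}]
\label{prop.agrachev}
Let $F$ be a smooth map between manifolds whose derivative at $p$ has corank $m$.
Suppose that for every nonzero covector $\lambda$ annihilating the image of $dF_p$, the quadratic form $\lambda\cdot d^2F_p$ is negative definite on some $m$-dimensional subspace of $\ker dF_p$.
Then $F$ maps every neighborhood of $p$ onto a set that contains a neighborhood of $F(p)$.
\end{proposition}

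For a random circuit, this hypothesis holds at all angles simultaneously:

\begin{lemma}
\label{lem.key}
Assuming~\eqref{eq.threshold}, it holds with probability at least $1-e^{-D}$ that for every $\theta\in\TT^L$,
\begin{itemize}
\item[(a)]
the corank of $A\colon\RR^L\to\mathfrak{m}$ is at most $d^{5/6}$, and
\item[(b)]
for every nonzero $\lambda\in\mathfrak{m}$, the form $Q_\lambda$ is positive definite on a subspace of $\ker A$ of dimension at least $d^{5/6}$.
\end{itemize}
\end{lemma}

We defer the proof to Section~\ref{sec.concentration} and first collect its consequences.

\begin{proof}[Proof of Theorems~\ref{thm.open} and~\ref{thm.main}]
Consider the event in Lemma~\ref{lem.key}.
Since $Q_{-\lambda}=-Q_\lambda$, Lemmas~\ref{lem.expansion} and~\ref{lem.key} verify the hypothesis of Proposition~\ref{prop.agrachev} at every $\theta$, and so $E$ is open.
Its image is open and compact in the connected space $M$, and so $E$ is surjective.
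If $\theta$ is a local minimizer of $f\circ E$, then openness makes $E(\theta)$ a local minimizer of $f$.
By Proposition~\ref{prop.kinematic}, $f(E(\theta))=\min_Mf$.
\end{proof}

The last step applies equally to any function on $M$ whose local minimizers are all global.

\section{Transversality and gradient flow}
\label{sec.flow}

If the objective is chosen before the circuit is drawn, then we can say more:

\begin{theorem}
\label{thm.flow}
Assume~\eqref{eq.threshold}, and fix an energy or an infidelity $f$.
With probability at least $1-e^{-D}$,
\begin{itemize}
\item[(a)]
every second-order critical point of $f\circ E$ attains the value $\min_Mf$, and
\item[(b)]
for almost every initialization in $\TT^L$, the gradient flow $\dot\theta=-\nabla(f\circ E)(\theta)$ converges to a point that attains $\min_Mf$.
\end{itemize}
\end{theorem}

Lemma~\ref{lem.key} takes care of the angles at which the gradient of $f$ is nonzero.
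The remaining angles are handled by the last gate of the circuit.

\begin{proof}
The critical set of $f$ is a real algebraic set, and so it is a finite union of smooth submanifolds $S_\alpha$.
Write $E=V_L\cdot E_0$, where $E_0$ is independent of $V_L$.
Since $\operatorname{U}(d)$ acts transitively on $M$, the map $(\theta,V)\mapsto V\cdot E_0(\theta)$ is a submersion.
By the parametric transversality theorem, $E$ is almost surely transverse to every $S_\alpha$.
We assume this along with the event in Lemma~\ref{lem.key}.

(a)
Suppose $p:=E(\theta)$ is not a global minimizer of $f$, and let $\lambda\in\mathfrak{m}$ be the gradient of $f$ at $p$ in the chart at $\theta$.
If $\lambda\neq0$, then Lemma~\ref{lem.key}(b) applied to $-\lambda$ gives $x\in\ker A$ with $x^\top Q_\lambda x<0$.
By Lemma~\ref{lem.expansion},
\[
\frac{d^2}{dt^2}f(E(\theta+tx))\Big|_{t=0}
=\langle\lambda,y''(0)\rangle
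=\tfrac12x^\top Q_\lambda x<0.
\]
If $\lambda=0$, then $p$ lies in some $S_\alpha$, and Proposition~\ref{prop.kinematic} gives a tangent vector $\xi$ with $\nabla^2f(p)[\xi,\xi]<0$.
By transversality, $\xi=dE_\theta(x)+\eta$ for some $x\in\RR^L$ and $\eta\in T_pS_\alpha$.
The gradient of $f$ vanishes along $S_\alpha$, and so $\eta$ is in the kernel of $\nabla^2f(p)$.
Hence $\nabla^2(f\circ E)(\theta)[x,x]=\nabla^2f(p)[\xi,\xi]<0$.
In either case, $\theta$ is not a second-order critical point.

(b)
Since $f\circ E$ is real analytic on a compact manifold, every trajectory converges to a critical point~\cite{Lojasiewicz:84}.
By (a), at a critical point that does not attain $\min_Mf$, the derivative $\exp(-\nabla^2(f\circ E))$ of the time-one map has an eigenvalue greater than $1$.
For a $C^1$ local diffeomorphism of a manifold, the set of points whose iterates converge to such a fixed point has measure zero (Theorem~2 in~\cite{LeePPSJR:19}).
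\end{proof}

\section{Concentration of measure}
\label{sec.concentration}

This section proves Lemma~\ref{lem.key}.
We show that at a fixed pair $(\theta,\lambda)$, a robust form of the conclusion fails with probability at most $e^{-cL\log^2L}$, which is small enough for a union bound over a fine net.
Seeking curvature inside the kernel of a Jacobian, uniformly over the domain, is also the idea behind the Hessian descent of Montanari and Subag~\cite{MontanariS:23} for Gaussian systems of equations.
Our matrices $A$ and $Q$ are built from the same random vectors and are far from independent.
We get around this by using the symmetry of the model under reordering the gates.

Put $\epsilon:=d^{-1/20}$.
It suffices to treat $L=\lceil(1+\epsilon)D\rceil$.
Indeed, appending gates does not change the earlier moving generators, so it cannot increase the corank, and the subspace in (b) can be extended by zeros.
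Throughout, $c$ and $C$ denote positive universal constants that may change from line to line, and $d$ is sufficiently large.
In particular,
\[
d\leq L\leq2d^2
\qquad\text{and}\qquad
L-D\geq\epsilon L/2.
\]
We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $|\cdot|$ for the Euclidean norm of a vector.

For a fixed $\theta$, the matrices $R_1,\ldots,R_L$ are independent and Haar distributed, and the $H_j$ all have the same spectrum.
Thus $X_1,\ldots,X_L$ are independent and identically distributed.
Their law is invariant under the adjoint action, which is irreducible, and $|X_j|^2=N$.
It follows that they are centered and \textbf{isotropic}, meaning $\EE\langle X_j,Y\rangle^2=|Y|^2$ for every $Y\in\mathfrak{g}$.

\begin{proposition}
\label{prop.concentration}
Fix $\theta$.
If $F\colon\mathfrak{g}^L\to\RR$ is $\ell$-Lipschitz in the Frobenius norm, then
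\[
\PP\{|F(X)-\EE F(X)|\geq t\}\leq2e^{-ct^2/\ell^2},
\qquad
\Var F(X)\leq C\ell^2.
\]
If $F$ is smooth, then $\Var F(X)\leq C\,\EE\|\nabla F(X)\|_F^2$.
\end{proposition}

\begin{proof}
Haar measure on $\operatorname{U}(d)$ with the Hilbert--Schmidt metric satisfies a logarithmic Sobolev inequality with constant $C/d$~\cite{MeckesM:13}.
This passes to products, and it implies Gaussian concentration and the Poincar\'e inequality.
The map $R\mapsto-\ii R^*H_jR$ is $2\sqrt{d}$-Lipschitz into $\mathfrak{g}$.
\end{proof}

The kernel of $A$ does not depend continuously on $A$, so we work with a softer object.
Put
\[
s:=L^{1/3},
\qquad
\varphi(x):=(1-|x|/s)_+,
\qquad
P:=\varphi\big((A^\top A)^{1/2}\big).
\]
Then $0\preceq P\preceq I$, and $P$ is the identity on $\ker A$.
Applying an $\ell$-Lipschitz function to symmetric matrices is $\ell$-Lipschitz in the Frobenius norm.
Since $P$ is a diagonal block of $\varphi$ applied to $\big[\begin{smallmatrix}0&A^\top\\A&0\end{smallmatrix}\big]$, the map $X\mapsto P$ is $(\sqrt2/s)$-Lipschitz.
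To compare the range of $P$ with $\ker A$, let $\sigma_1,\ldots,\sigma_D$ be the singular values of $A$, and put
\[
\Gamma:=\bigg(\sum_{i=1}^D(2s-\sigma_i)_+^2\bigg)^{1/2}.
\]

\begin{lemma}
\label{lem.singular}
For each $\theta$, we have $\Gamma\leq C\epsilon^{-3/2}\sqrt{L}$ with probability at least $1-e^{-cL\log^2L}$.
\end{lemma}

\begin{proof}
We use the leave-one-out argument behind the Marchenko--Pastur law (cf.~\cite{BaiZ:08}).
Write $A=[a~A']$, and for $z\geq C/\epsilon$, put
\[
\tau(z):=\EE\tr(AA^\top+zI)^{-1},
\qquad
G:=(A'A'^\top+zI)^{-1},
\qquad
q:=a^\top Ga.
\]
By isotropy, $\mu:=\EE q=\EE\tr G$.
The Sherman--Morrison formula gives $0\leq\mu-\tau(z)\leq1/z$ and $a^\top(AA^\top+zI)^{-1}a=q/(1+q)$.
Summing the latter over all columns of $A$ and taking expectations gives $L\,\EE\frac{q}{1+q}=D-z\tau(z)$, that is,
\[
\EE\frac{1}{1+q}=\frac{L-D+z\tau(z)}{L}.
\]
The gradients of $q$ in $a$ and in $A'$ are $2Ga$ and $-2Gaa^\top GA'$, whose squared norms are at most $4q/z$ and $4q^2/z$.
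Proposition~\ref{prop.concentration} gives $\Var q\leq\frac{C}{z}(\mu+\mu^2+\Var q)$, and so $\Var q\leq C(1+\mu)^2/z$.
It follows that
\[
0\leq\EE\frac{1}{1+q}-\frac{1}{1+\mu}
=\EE\frac{(q-\mu)^2}{(1+\mu)^2(1+q)}
\leq\frac{C}{z}.
\]
Combining these estimates,
\begin{equation}
\label{eq.mp}
\frac{1}{1+\tau(z)}=\frac{L-D+z\tau(z)}{L}+O(1/z).
\end{equation}
Since $L-D\geq\epsilon L/2$ and $z\geq C/\epsilon$, this implies $1+\tau(z)\leq4/\epsilon$.
Subtracting the instances of~\eqref{eq.mp} at $2z$ and at $z$ then gives
\[
\tau(z)-\tau(2z)
\leq\frac{16}{\epsilon^2}\bigg(\frac{2z\tau(2z)}{L}+\frac{C}{z}\bigg)
\leq C\bigg(\frac{z}{\epsilon^3L}+\frac{1}{\epsilon^2z}\bigg).
\]
The quantity $\frac{1}{\sigma_i^2+z}-\frac{1}{\sigma_i^2+2z}$ is always positive, and it is at least $\frac{1}{6z}$ when $\sigma_i^2\leq z$.
Taking $z=4s^2$, the expected number of $i$ with $\sigma_i\leq2s$ is therefore at most $C\epsilon^{-3}L^{1/3}$, and so $\EE\Gamma^2\leq C\epsilon^{-3}L$.
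By Mirsky's inequality for singular values, $\Gamma$ is a $1$-Lipschitz function of $X$.
Apply Proposition~\ref{prop.concentration} with $t=\sqrt{L}\log L\leq\epsilon^{-3/2}\sqrt{L}$.
\end{proof}

Next, we show that $PQP$ has a large positive part $(PQP)_+$.
The source of this is the following instance of the Hoeffding decomposition~\cite{Hoeffding:48}.

\begin{lemma}
\label{lem.order}
Let $u_1,\ldots,u_L$ be independent and uniform on $[0,1]$.
For any vectors $\{v_{ij}\}_{i<j}$ in a Euclidean space,
\[
\EE\bigg|\sum_{i<j}\operatorname{sign}(u_j-u_i)v_{ij}\bigg|^2\geq\frac13\sum_{i<j}|v_{ij}|^2.
\]
\end{lemma}

\begin{proof}
The variable $\rho_{ij}:=\operatorname{sign}(u_j-u_i)-2(u_j-u_i)$ has conditional mean zero given any one $u_k$.
Hence the $\rho_{ij}$ with $i<j$ are orthogonal to each other and to every $u_k$.
Since $\EE\rho_{ij}^2=1-\frac23$, the result follows from the Pythagorean theorem.
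\end{proof}

\begin{lemma}
\label{lem.positive}
For each $\theta$ and each $\lambda\in\mathfrak{m}$ with $\|\ad\lambda\|=1$, it holds with probability at least $1-e^{-cL\log^2L}$ that
\[
\|Q\|\leq CL\log^3L
\qquad\text{and}\qquad
\|(PQP)_+\|_F\geq c\,\epsilon L\sqrt{d}.
\]
\end{lemma}

\begin{proof}
We first record two facts about $\Omega=\ad\lambda$.
If $\lambda$ has eigenvalues $\ii\lambda_k$ with $\lambda_1\geq\cdots\geq\lambda_d$, then the nonzero singular values of $\Omega$ are the nonzero numbers $|\lambda_k-\lambda_l|$ over ordered pairs $(k,l)$, and $\lambda_1-\lambda_d=1$.
Every $\lambda_k$ is at distance at least $\frac12$ from $\lambda_1$ or from $\lambda_d$, and so
\[
\|\Omega\|_F^2\geq(d-1)/2.
\]
Also, $\operatorname{rank}\Omega\leq2D$.
This is clear for gates.
For states, $\lambda$ has rank $2$, and so $\operatorname{rank}\Omega=4d-6$.

\smallskip
\textit{Step 1: A Lipschitz statistic.}
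Let $Y$ be the matrix obtained by projecting the columns of $X$ onto the image of $\Omega$, so that $B=Y^\top\Omega Y$.
For unit vectors $x$ and $y$, the function $\langle y,Yx\rangle$ is centered and $1$-Lipschitz in $X$.
Put $r:=\sqrt{L}\log L$.
A union bound over $\frac14$-nets of the unit spheres in $\RR^L$ and in the image of $\Omega$ gives
\begin{equation}
\label{eq.norm}
\PP\{\|Y\|>r\}\leq2\cdot9^{L+2D}e^{-cr^2}\leq e^{-cL\log^2L}.
\end{equation}
Let $\hat Y$ be the nearest point to $Y$, in the Frobenius norm, of the convex set $\{\|\cdot\|\leq r\}$.
Define $\hat B:=\hat Y^\top\Omega\hat Y$, and form $\hat Q$ from $\hat B$ as we formed $Q$ from $B$.
Then $\|\hat B\|\leq r^2$, and both $\hat B$ and $\hat Q$ are $2r$-Lipschitz in $X$.

Repeated bisection of $\{1,\ldots,L\}$ splits the pairs $i<j$ into $\lceil\log_2L\rceil$ levels, each of which is a union of rectangles $I\times J$ with all of the sets $I$ and $J$ disjoint.
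Each level contributes at most $\|\hat B\||x|^2$ to $|x^\top\hat Qx|$, and so $\|\hat Q\|\leq CL\log^3L$.
Taking the positive part is the projection onto a convex cone, and so it is $1$-Lipschitz.
Therefore
\[
\Phi:=\|(P\hat QP)_+\|_F
\]
is $\ell$-Lipschitz in $X$ with
\[
\ell\leq\frac{2\sqrt2}{s}\cdot CL\log^3L+2r\leq CL^{2/3}\log^3L.
\]

\textit{Step 2: Reordering the gates.}
Draw $u_1,\ldots,u_L$ as in Lemma~\ref{lem.order}, independently of $X$, and put
\[
\hat Q^u:=\sum_{i<j}\operatorname{sign}(u_j-u_i)\hat B_{ij}(e_ie_j^\top+e_je_i^\top).
\]
The constructions of $P$ and $\hat B$ commute with permuting the columns of $X$, and $\hat B$ is skew-symmetric.
Thus, up to conjugation by a permutation matrix, $P\hat Q^uP$ is the matrix $P\hat QP$ that we would obtain after sorting the columns of $X$ according to $u$.
Since these columns are independent and identically distributed, the spectra of $P\hat Q^uP$ and $P\hat QP$ have the same law.
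Replacing each $u_i$ with $1-u_i$ negates $\hat Q^u$, and so this law is symmetric about zero.
Applying Lemma~\ref{lem.order} conditionally on $X$ gives
\begin{equation}
\label{eq.second moment}
\EE\Phi^2
=\frac12\EE\|P\hat Q^uP\|_F^2
\geq\frac13\sum_{i<j}\EE\big[\hat B_{ij}^2\,|Pe_i|^2\,|Pe_j|^2\big],
\end{equation}
where we used $\|vw^\top+wv^\top\|_F^2\geq2|v|^2|w|^2$.

\smallskip
\textit{Step 3: The mean.}
By exchangeability, $\EE|Pe_i|^2=\frac1L\EE\tr P^2\geq(L-D)/L\geq\epsilon/2$.
Since $|Pe_i|^2$ is $(3/s)$-Lipschitz, it is at least $\epsilon/4$ except with probability $2e^{-c\epsilon^2s^2}\leq2e^{-c\sqrt{d}}$.
Let $\mathcal{G}$ be the event that this holds for every $i$ and that $\|Y\|\leq r$.
Then $\PP(\mathcal{G}^c)\leq e^{-c\sqrt{d}}$, and $\hat B=B$ on $\mathcal{G}$.
For $i\neq j$, independence and isotropy give $\EE B_{ij}^2=\|\Omega\|_F^2$, while $|B_{ij}|\leq N$ always.
Each expectation on the right-hand side of~\eqref{eq.second moment} is therefore at least
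\[
\frac{\epsilon^2}{16}\big(\|\Omega\|_F^2-N^2\,\PP(\mathcal{G}^c)\big)\geq c\,\epsilon^2d.
\]
Thus $\EE\Phi^2\geq c\,\epsilon^2L^2d$.
Since $\Var\Phi\leq C\ell^2\leq CL^{4/3}\log^6L$, it follows that $\EE\Phi\geq c\,\epsilon L\sqrt{d}$.

\smallskip
\textit{Step 4: The tail.}
We have $\epsilon^2d=d^{9/10}\geq(L/2)^{9/20}$, and so Proposition~\ref{prop.concentration} gives
\[
\PP\{\Phi\leq\tfrac12\EE\Phi\}
\leq2\exp\bigg(-\frac{c\,\epsilon^2dL^{2/3}}{\log^6L}\bigg)
\leq2\exp\bigg(-\frac{cL^{67/60}}{\log^6L}\bigg)
\leq e^{-L\log^2L}.
\]
Finally, $\hat Q=Q$ outside of the event in~\eqref{eq.norm}.
\end{proof}

It remains to make these estimates uniform and to return from $P$ to $\ker A$.

\begin{proof}[Proof of Lemma~\ref{lem.key}]
By homogeneity, we may restrict to the unit sphere $\mathcal{S}$ of the norm $\lambda\mapsto\|\ad\lambda\|$ on $\mathfrak{m}$.
For every realization of the circuit, $|X_j|=\sqrt{N}\leq L$ and $|\partial X_j/\partial\theta_i|\leq2\sqrt{N}$.
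It follows that $\Gamma$, $\|Q\|$, and $\|(PQP)_+\|_F$ are $L^{C}$-Lipschitz functions of $(\theta,\lambda)\in\TT^L\times\mathcal{S}$.
There is a deterministic net of cardinality at most $e^{CL\log L}$ that is fine enough to approximate all three functions to within $1$.
Apply Lemmas~\ref{lem.singular} and~\ref{lem.positive} at every point of this net.
After adjusting constants, their conclusions hold on all of $\TT^L\times\mathcal{S}$ except with probability
\[
2e^{CL\log L-cL\log^2L}\leq e^{-D}.
\]

Now fix $(\theta,\lambda)$.
The number of $i$ with $\sigma_i<s$ is at most
\[
\Gamma^2/s^2\leq C\epsilon^{-3}L^{1/3}\leq Cd^{49/60}\leq d^{5/6}.
\]
This number bounds the corank of $A$, which gives (a).
It also bounds the codimension of $\ker A$ in the range of $P$.
Meanwhile, the number of positive eigenvalues of $PQP$ is at least
\[
\frac{\|(PQP)_+\|_F^2}{\|Q\|^2}
\geq\frac{c\,\epsilon^2d}{\log^6L}
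=\frac{c\,d^{9/10}}{\log^6L}
\geq2d^{5/6}.
\]
The matrix $P$ maps the span of the corresponding eigenvectors injectively onto a subspace of its range on which $Q$ is positive definite.
Intersecting this subspace with $\ker A$ gives (b).
\end{proof}

\section{Rigidity of alternating circuits}
\label{sec.rigidity}

One might hope that counting angles is enough for any sufficiently expressive circuit.
Given $Y,Z\in\mathfrak{su}(d)$, the \textbf{alternating circuit} of depth $p$ is
\[
U(\gamma,\beta):=e^{\beta_pZ}e^{\gamma_pY}\cdots e^{\beta_1Z}e^{\gamma_1Y},
\qquad
\gamma,\beta\in\RR^p.
\]
This is the circuit used in the experiments of~\cite{KianiLM:20}.
Almost every pair $(Y,Z)$ generates $\mathfrak{su}(d)$, in which case the circuit reaches every gate once $p$ is large~\cite{DAlessandro:02}.
Even so, depth does not remove its spurious local minimizers:

\begin{theorem}
\label{thm.alternating}
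Suppose $d\geq4$.
For almost every $(Y,Z)$ and every $p\geq1$, there is a target $W$ such that the infidelity of the alternating circuit of depth $p$ has a local minimizer with positive value.
\end{theorem}

The mechanism is a discrete version of the rigidity of curves tangent to a rank-two distribution, due to Bryant and Hsu~\cite{BryantH:93}.
Related traps at constant controls appear in~\cite{deFouquieresS:13}.

\begin{proof}
We may assume $Y$ is diagonal with distinct eigenvalues.
Let $\diag$ denote the diagonal part of a matrix.
The $k$th diagonal entry of $[[Z,Y],Z]$ is $2\sum_l(Y_{kk}-Y_{ll})|Z_{kl}|^2$.
As the off-diagonal entries of $Z$ vary, $\diag[[Z,Y],Z]$ covers a set with nonempty interior in the diagonal subalgebra, which has dimension $d-1\geq3$.
Thus $Y$, $\diag Z$, and $\diag[[Z,Y],Z]$ are linearly independent for almost every $Z$.
Select a diagonal $\lambda\in\mathfrak{su}(d)$ with
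\[
\langle\lambda,Y\rangle=\langle\lambda,Z\rangle=0,
\qquad
\langle\lambda,[[Z,Y],Z]\rangle=-1.
\]
Put $Z(t):=e^{-tY}Ze^{tY}$ and $h(t):=\langle\lambda,[Z(t),Z]\rangle$, so that $h(0)=0$ and $h'(0)=-1$.
Since $\lambda$ commutes with $Y$, we have $\langle\lambda,Z(t)\rangle=0$ and $\langle\lambda,[Z(t),Z(t')]\rangle=h(t-t')$.
Select $T>0$ with $T\sup|h''|\leq1$.

Put $t_j:=\gamma_1+\cdots+\gamma_j$ and $\sigma:=t_p-T$.
Then
\[
U(\gamma,\beta)=e^{TY}V,
\qquad
V:=e^{\sigma Y}e^{\beta_pZ(t_p)}\cdots e^{\beta_1Z(t_1)}.
\]
We regard $(\sigma,\beta)$ as variables near $0$, and $t_1,\ldots,t_p$ as independent parameters near $t_j=jT/p$.
To first order, $\log V$ equals $S:=\sigma Y+\sum_j\beta_jZ(t_j)$.
To second order, $\langle\lambda,\log V\rangle$ equals
\[
q(\beta):=\frac14\sum_{i,j}\beta_i\beta_j\,h(|t_i-t_j|).
\]
We claim that for $t_j=jT/p$, the form $q$ is positive definite on the kernel of $(\sigma,\beta)\mapsto S$.
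On this kernel, taking diagonal parts gives $\sigma=0$ and $\sum_j\beta_j=0$.
The step function $w(t):=\sum_{t_j\leq t}\beta_j$ is then supported in $[0,T]$, and integrating by parts twice gives
\[
4q(\beta)=2\int w^2-\iint h''(|t-t'|)\,w(t)\,w(t')\,dt\,dt'\geq\int w^2,
\]
which proves the claim.

For a diagonal $\Delta\in\operatorname{SU}(d)$, define $F_\Delta\colon\mathfrak{su}(d)\to\RR$ by $F_\Delta(y):=1-|\tr(\Delta^*e^y)|^2/d^2$.
The gradient $\nabla F_\Delta(0)$ is diagonal, and $F_I$ has a nondegenerate minimum at $0$.
By the inverse function theorem, for each small $\delta>0$ there is $\Delta$ with $\nabla F_\Delta(0)=\delta\lambda$, and $\Delta\to I$ as $\delta\to0$.
The infidelity with the target $W:=e^{TY}\Delta$ is
\[
F_\Delta(\log V)
=F_\Delta(0)+\delta q(\beta)+\tfrac12\nabla^2F_\Delta(0)[S,S]+O(|(\sigma,\beta)|^3).
\]
For small $\delta$, we have $\nabla^2F_\Delta(0)\succeq\frac12\nabla^2F_I(0)\succ0$, and the claim implies that the quadratic part of this expansion is positive definite in $(\sigma,\beta)$.
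This persists for nearby parameters $t_1,\ldots,t_p$, and the constant term does not depend on them.
Hence $\gamma_j=T/p$, $\beta=0$ is a local minimizer.
Its value $F_\Delta(0)$ is positive because $\nabla F_\Delta(0)\neq0$.
\end{proof}

The local minimizers in Theorem~\ref{thm.alternating} occur where the moving generators of each type crowd along a short arc.
In a random circuit, no choice of angles can arrange this.
We do not know how little randomness suffices, for example, whether Theorem~\ref{thm.main} survives when each $V_j$ is a local random circuit of depth $\operatorname{polylog}d$.
We also made no attempt to optimize the exponent in~\eqref{eq.threshold}, and the true width of the transition remains open.

\begin{thebibliography}{99}

\bibitem{AgrachevS:04}
A.~A.~Agrachev, Yu.~L.~Sachkov,
Control Theory from the Geometric Viewpoint,
Springer, 2004.

\bibitem{Anschuetz:22}
E.~R.~Anschuetz,
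Critical points in quantum generative models,
ICLR 2022.

\bibitem{AnschuetzK:22}
E.~R.~Anschuetz, B.~T.~Kiani,
Quantum variational algorithms are swamped with traps,
Nat.\ Commun.\ 13 (2022) 7760.

\bibitem{BaiZ:08}
Z.~Bai, W.~Zhou,
Large sample covariance matrices without independence structures in columns,
Statist.\ Sinica 18 (2008) 425--442.

\bibitem{BenedettoF:03}
J.~J.~Benedetto, M.~Fickus,
Finite normalized tight frames,
Adv.\ Comput.\ Math.\ 18 (2003) 357--385.

\bibitem{BryantH:93}
R.~L.~Bryant, L.~Hsu,
Rigidity of integral curves of rank 2 distributions,
Invent.\ Math.\ 114 (1993) 435--461.

\bibitem{DAlessandro:02}
D.~D'Alessandro,
Uniform finite generation of compact Lie groups,
Systems Control Lett.\ 47 (2002) 87--90.

\bibitem{deFouquieresS:13}
P.~de Fouquieres, S.~G.~Schirmer,
A closer look at quantum control landscapes and their implication for control optimization,
Infin.\ Dimens.\ Anal.\ Quantum Probab.\ Relat.\ Top.\ 16 (2013) 1350021.

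\bibitem{Hoeffding:48}
W.~Hoeffding,
A class of statistics with asymptotically normal distribution,
Ann.\ Math.\ Statist.\ 19 (1948) 293--325.

\bibitem{KianiLM:20}
B.~T.~Kiani, S.~Lloyd, R.~Maity,
Learning unitaries by gradient descent,
arXiv:2001.11897.

\bibitem{LaroccaJGCC:23}
M.~Larocca, N.~Ju, D.~Garc\'ia-Mart\'in, P.~J.~Coles, M.~Cerezo,
Theory of overparametrization in quantum neural networks,
Nat.\ Comput.\ Sci.\ 3 (2023) 542--551.

\bibitem{LeePPSJR:19}
J.~D.~Lee, I.~Panageas, G.~Piliouras, M.~Simchowitz, M.~I.~Jordan, B.~Recht,
First-order methods almost always avoid strict saddle points,
Math.\ Program.\ 176 (2019) 311--337.

\bibitem{Lojasiewicz:84}
S.~\L{}ojasiewicz,
Sur les trajectoires du gradient d'une fonction analytique,
Seminari di Geometria 1982--1983, Univ.\ Bologna (1984) 115--117.

\bibitem{MeckesM:13}
E.~S.~Meckes, M.~W.~Meckes,
Spectral measures of powers of random matrices,
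Electron.\ Commun.\ Probab.\ 18 (2013), no.~78.

\bibitem{MixonNSV:21}
D.~G.~Mixon, T.~Needham, C.~Shonkwiler, S.~Villar,
Three proofs of the Benedetto--Fickus theorem,
arXiv preprint, 2021.

\bibitem{MontanariS:23}
A.~Montanari, E.~Subag,
Solving overparametrized systems of random equations: I.\ Model and algorithms for approximate solutions,
arXiv:2306.13326.

\bibitem{NouiehedR:18}
M.~Nouiehed, M.~Razaviyayn,
Learning deep models: Critical points and local openness,
arXiv:1803.02968.

\bibitem{PechenT:11}
A.~N.~Pechen, D.~J.~Tannor,
Are there traps in quantum control landscapes?,
Phys.\ Rev.\ Lett.\ 106 (2011) 120402.

\bibitem{RabitzHR:04}
H.~A.~Rabitz, M.~M.~Hsieh, C.~M.~Rosenthal,
Quantum optimally controlled transition landscapes,
Science 303 (2004) 1998--2001.

\bibitem{RussellRW:17}
B.~Russell, H.~Rabitz, R.-B.~Wu,
Control landscapes are almost always trap free: a geometric assessment,
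J.\ Phys.\ A 50 (2017) 205302.

\bibitem{WiedmannBDSMA:25}
M.~Wiedmann, D.~Burgarth, G.~Dirr, T.~Schulte-Herbr\"uggen, E.~Malvetti, C.~Arenz,
On the convergence of the variational quantum eigensolver and quantum optimal control,
arXiv preprint, 2025.

\bibitem{YouCW:22}
X.~You, S.~Chakrabarti, X.~Wu,
A convergence theory for over-parameterized variational quantum eigensolvers,
arXiv:2205.12481.

\bibitem{YouW:21}
X.~You, X.~Wu,
Exponentially many local minima in quantum neural networks,
ICML 2021.

\bibitem{Zhdanov:18}
D.~V.~Zhdanov,
Comment on ``Control landscapes are almost always trap free: a geometric assessment'',
arXiv:1811.01416.

\end{thebibliography}

\end{document}
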